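\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}[definition]{Fact}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\PCF}{\mathsf{PCF}}
\DeclareMathOperator{\cf}{cof}
\DeclareMathOperator{\pcf}{pcf}

\title{Tree-Like Scales and the Absoluteness of the\\ PCF Conjecture for Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shelah's PCF conjecture for intervals of regular cardinals implies that $2^{\aleph_\omega}<\aleph_{\omega_1}$ when $\aleph_\omega$ is a strong limit. We prove in ZFC that the conjecture is absolute between models with the same cardinals, so that no cardinal-preserving forcing can change its truth value. Furthermore, if $\aleph_\omega$ is a strong limit and $2^{\aleph_\omega}>\aleph_{\omega_1}$, then $\aleph_{\omega_1+1}$ is inaccessible in every inner model of GCH and weak square. The proofs use tree-like scales on uncountable products. Their existence is equivalent to the conjecture, and we derive them from inner models in which a single cardinal is a successor of the right kind.
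\end{abstract}

\section{Introduction}

The power of a singular cardinal, unlike that of a regular one, is subject to strong restrictions in ZFC. For a strong limit $\aleph_\omega$, Shelah \cite{ShCA} proved
\[
2^{\aleph_\omega}=\max\pcf\{\aleph_n\mid 0<n<\omega\}<\min\{\aleph_{\omega_4},\aleph_{(2^{\aleph_0})^+}\}.
\]
All infinite values $\aleph_{\alpha+1}$ with $\omega\leq\alpha<\omega_1$ can be reached by forcing, and no construction is known to go further. The PCF conjecture, that $|\pcf(A)|=|A|$ for every progressive set $A$ of regular cardinals, would explain this. Gitik \cite{Gi} refuted it in general. It remains open when $A$ is an \emph{interval} of regular cardinals, which is the case that governs cardinal arithmetic. We split this case into local statements.

\begin{definition}\label{def:test}
A \textbf{test cardinal} is a cardinal $\mu=\aleph_{\delta+\theta}$, where $\theta$ is regular and uncountable and $\aleph_\delta\geq\theta$. For $j\leq\theta$ let $R_j=\{\aleph_{\delta+i+1}\mid i<j\}$. The statement $\PCF(\mu)$ asserts that $\max\pcf(R_j)<\mu$ for every $j<\theta$.
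\end{definition}

By Lemma \ref{lem:interval}, $\PCF(\mu)$ does not depend on the choice of $\delta$, and the conjecture for intervals is the conjunction of these statements. The first of them, $\PCF(\aleph_{\omega_1})$, implies that $2^{\aleph_\omega}<\aleph_{\omega_1}$ when $\aleph_\omega$ is a strong limit.

Shelah \cite{ShFree} showed that a counterexample yields infinite free subsets of algebras. Pereira \cite{Pe} sharpened this to the Approachable Free Subset Property, and proposed continuous tree-like scales on countable products as a way of refuting that property. Adolf and Ben-Neria \cite{AB} derived such scales from fine structure. However, they also forced the property for a subsequence of the $\aleph_n$'s, from a mild large cardinal hypothesis. We work instead with uncountable products, and drop continuity.

\begin{definition}
Let $\la\tau_i\mid i<\theta\ra$ be an increasing sequence of regular cardinals. A scale $\la t_\xi\mid\xi<\lambda\ra$ on $\prod_{i<\theta}\tau_i$, modulo bounded sets, is \textbf{tree-like} if $t_\xi(j)=t_\zeta(j)$ implies $t_\xi\uhr j=t_\zeta\uhr j$.
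\end{definition}

For $\theta=\omega$ any scale can be made tree-like by coding finite sequences. For uncountable $\theta$ the situation is different.

\begin{theorem}\label{thm:char}
Let $\mu$ be a test cardinal of cofinality $\theta$. Then $\PCF(\mu)$ holds if and only if some product $\prod_{i<\theta}\tau_i$ with $\sup_i\tau_i=\mu$ carries a tree-like scale.
\end{theorem}

Our main technical result obtains such scales from inner models. It uses no fine structure and makes no assumption on cardinal arithmetic in $V$.

\begin{definition}
Let $\mu$ be singular of cofinality $\theta$. A set $A$ of regular cardinals is \textbf{thin in $\mu$} if it is a cofinal subset of $(\theta^+,\mu)$ of order type $\theta$, and $\max\pcf(A\cap\nu)<\mu$ for all $\nu<\mu$. We call $\mu$ \textbf{thin} if there is such a set.
\end{definition}

A singular $\mu$ is thin whenever $\nu^{<\theta}<\mu$ for all $\nu<\mu$, and in particular when it is a strong limit. For a test cardinal, being thin is equivalent to $\PCF(\mu)$.

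\begin{theorem}\label{thm:transfer}
Let $\mu$ be a singular cardinal of uncountable cofinality. Let $W$ be an inner model and $\sigma$ a cardinal of $W$ such that $(\sigma^+)^W=\mu^+$ and $\cf(\sigma)=\cf(\mu)$. Suppose that in $W$ either $\sigma$ is singular and thin, or $\sigma$ is regular and $2^{<\sigma}=\sigma$. Then $\mu$ is thin, and a product cofinal in $\mu$ carries a tree-like scale.
\end{theorem}

The principal consequence is that the truth of the conjecture depends only on which ordinals are cardinals.

\begin{theorem}\label{thm:abs}
Let $\mu$ be a test cardinal and $W$ an inner model with the same cardinals $\leq\mu^+$. Then $\PCF(\mu)$ holds in $W$ if and only if it holds in $V$. Hence the PCF conjecture for intervals is absolute between $V$ and any inner model with the same cardinals.
\end{theorem}

This is in contrast with the Singular Cardinal Hypothesis, which the forcing of Gitik and Magidor \cite{GM} violates without collapsing any cardinal. Constructions at $\aleph_\omega$ usually do collapse cardinals, and the next theorem covers these as well, provided the new $\aleph_{\omega_1+1}$ was a successor in the ground model.

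\begin{theorem}\label{thm:inacc}
Suppose that $\PCF(\mu)$ fails, and let $W$ be an inner model of GCH. Then $\mu^+$ is not the successor of a regular cardinal in $W$. If, in addition, $W$ satisfies $\square^*_\sigma$ for all singular $\sigma$, or $V$ is a $\mu^+$-c.c.\ generic extension of $W$, then $\mu^+$ is inaccessible in $W$.
\end{theorem}

Finally, Shelah's two bounds can be applied inside an inner model to give better bounds in $V$.

\begin{theorem}\label{thm:bounds}
Let $\Lambda=\max\pcf\{\aleph_n\mid 0<n<\omega\}$ and let $W$ be an inner model.
\begin{enumerate}
\item If $W$ has the same cardinals as $V$, then $\Lambda<\aleph_\theta$, where $\theta=((2^{\aleph_0})^+)^W$.
\item If $W$ has the same cardinals as $V$ in $[\aleph_\gamma,\aleph_{\omega_1+1}]$ for some $\gamma<\omega_1$, and $\omega_1$ is a limit cardinal of $W$, then $\Lambda<\aleph_{\omega_1}$.
\end{enumerate}
\end{theorem}

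We do not decide the conjecture, and we do not improve the bound $\aleph_{\omega_4}$ outright. What the theorems show is that the obstacle at $\aleph_{\omega_1}$ is not an accident of particular forcings. A construction over a model of GCH which passes it, by a $\mu^+$-c.c.\ forcing for $\mu$ the new $\aleph_{\omega_1}$, has to turn an inaccessible cardinal into $\aleph_{\omega_1+1}$.

Two earlier works are close to ours. Shelah constructed scales with few initial segments on thin sets \cite[Ch.~II, \S3]{ShCA}. In \cite[\S2]{Sh589} he computed the number of $\theta$-branches of trees with $\mu$ nodes in terms of such sets. Theorem \ref{thm:char} is essentially a combination of these ideas with his localization theorem, and when $2^{\cf(\mu)}<\mu$ his computation gives another route to Theorem \ref{thm:transfer}. To our knowledge, the application to inner models and Theorems \ref{thm:abs}--\ref{thm:bounds} are new. Gitik, Schindler and Shelah \cite{GSS} showed that, under mild arithmetic assumptions, $\aleph_\omega^{\aleph_0}>\aleph_{\omega_1}$ implies projective determinacy. They bound products of successors of singular cardinals by means of core model theory, and the device of taking the supremum of a few bounding functions in Lemma \ref{lem:few} appears in their Section 2. Here the inner model is arbitrary, and one successor cardinal suffices.

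\medskip\noindent
For the first test cardinal, our results can be summed up as follows.

\begin{corollary}
The following are equivalent:
\begin{enumerate}
\item $\max\pcf\{\aleph_{\alpha+1}\mid\alpha<\gamma\}<\aleph_{\omega_1}$ for every $\gamma<\omega_1$.
\item Some product of $\omega_1$ regular cardinals cofinal in $\aleph_{\omega_1}$ carries a tree-like scale.
\item Statement 1 holds in some inner model with the same cardinals $\leq\aleph_{\omega_1+1}$.
\item Statement 1 holds in every such inner model.
\end{enumerate}
\end{corollary}

\noindent\textbf{Structure of the paper:} The rest of \textbf{this section} collects the facts we quote. \textbf{Section \ref{sec:thin}} relates thin cardinals to tree-like scales and proves Theorem \ref{thm:char}. \textbf{Section \ref{sec:inner}} derives scales from inner models and proves Theorems \ref{thm:transfer} and \ref{thm:inacc}. \textbf{Section \ref{sec:abs}} proves Theorems \ref{thm:abs} and \ref{thm:bounds}. \textbf{Section \ref{sec:open}} lists some problems.

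\subsection{Preliminaries}

Inner models are transitive and satisfy ZFC. Notions that are not relativized refer to $V$. For an ideal $J$ we write $f<_J g$ if $\{i\mid f(i)\geq g(i)\}\in J$. When the domain is a set of ordinals and $J$ is its ideal of bounded subsets, we write $f<^*g$. A \textbf{scale} is a $<^*$-increasing cofinal sequence of regular length. For a family of functions $\F$, we let $\F\uhr s=\{f\uhr s\mid f\in\F\}$.

\subsubsection{Possible cofinalities}

A set $A$ of regular cardinals is \textbf{progressive} if $|A|<\min(A)$. We let $J_{<\lambda}[A]=\{B\subseteq A\mid\pcf(B)\subseteq\lambda\}$ and $\max\pcf(\emptyset)=0$. The following is due to Shelah \cite{ShCA}; see \cite[Sections 3, 4, 6 and 7]{AM}.

\begin{fact}\label{fact:pcf}
Let $A$ be progressive.
\begin{enumerate}
\item $\pcf(A)$ is a set of regular cardinals which includes $A$ and has a maximum.
\item (Directedness) Any fewer than $\lambda$ members of $\prod A$ have a strict upper bound modulo $J_{<\lambda}[A]$.
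\item If $\lambda\in\pcf(A)$, then there is $B\subseteq A$ with $B\notin J_{<\lambda}[A]$ such that $\prod B$ has an increasing cofinal sequence of length $\lambda$ modulo $J_{<\lambda}[B]$.
\item (No holes) If $A$ is an infinite interval of regular cardinals, then so is $\pcf(A)$, and $|\pcf(A)|<|A|^{+4}$.
\item (Localization) If $B\subseteq\pcf(A)$ is progressive and $\lambda\in\pcf(B)$, then $\lambda\in\pcf(B_0)$ for some $B_0\subseteq B$ with $|B_0|\leq|A|$.
\end{enumerate}
\end{fact}

In particular, a progressive set which is cofinal in a singular cardinal $\mu$ has $\max\pcf>\mu$.

\subsubsection{Internally approachable structures and cofinal families}

Let $\kappa$ be regular and uncountable, and let $\Theta$ be a large regular cardinal. A structure $N\prec H_\Theta$ is \textbf{$\kappa$-presentable} if $|N|=\kappa$, $\kappa+1\subseteq N$, and $N$ is the union of an increasing continuous $\in$-chain of $\kappa$ elementary substructures. We write $\chi_N(\tau)=\sup(N\cap\tau)$.

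\begin{fact}[{\cite[Corollary 5.9]{AM}}]\label{fact:char}
Let $s$ be a nonempty set of regular cardinals with $|s|<\kappa<\min(s)$. There is a family $\mathcal G_s\subseteq\prod s$ of size at most $\max\pcf(s)$, and a parameter $p_s$, such that $\chi_N\uhr s\in\mathcal G_s$ for every $\kappa$-presentable $N$ with $s,p_s\in N$.
\end{fact}

Here $p_s$ is a system of universal sequences, and $\mathcal G_s$ consists of the pointwise maxima of finitely many functions from it. We need the following consequence, which is due to Shelah \cite[Ch.~II, \S3]{ShCA}.

\begin{lemma}\label{lem:family}
Let $A$ be an infinite set of regular cardinals with $|A|^+<\min(A)$, and let $\S$ be a family of at most $|A|$ nonempty subsets of $A$. There is a pointwise cofinal $\F\subseteq\prod A$ with $|\F\uhr s|\leq\max\pcf(s)$ for all $s\in\S$.
\end{lemma}

\begin{proof}
Let $\kappa=|A|^+$. Let $\F$ consist of the functions $\chi_N\uhr A$, where $N$ is $\kappa$-presentable and contains $A$ and $\la p_s\mid s\in\S\ra$. Such an $N$ includes $A$ and $\S$, so $\F\uhr s\subseteq\mathcal G_s$ for $s\in\S$. Every $g\in\prod A$ belongs to some such $N$, and then $g<\chi_N\uhr A$ pointwise.
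\end{proof}

\subsubsection{Exact upper bounds}

Let $J$ be a proper ideal on a set $I$, let $\lambda$ be regular, and let $\vec f=\la f_\xi\mid\xi<\lambda\ra$ be a $<_J$-increasing sequence of ordinal functions on $I$. A function $h$ is an \textbf{exact upper bound} if $f_\xi<_J h$ for all $\xi$, and every $g<_J h$ satisfies $g<_J f_\xi$ for some $\xi$. An exact upper bound is a least upper bound, so it is unique modulo $J$.

\begin{definition}
For a regular $\rho<\lambda$, the sequence $\vec f$ is \textbf{$\rho$-closed} if for every $\beta<\lambda$ of cofinality $\rho$ there is a club $E\subseteq\beta$ such that the pointwise supremum $\sup_{\xi\in E}f_\xi$ is $<_J f_\beta$.
\end{definition}

\begin{fact}[{Shelah; \cite[Lemma 2.19 and Theorem 2.15]{AM}}]\label{fact:eub}
Suppose that $\kappa$ is regular, $|I|<\kappa$, $\kappa^{++}<\lambda$, and $\vec f$ is $\kappa^{++}$-closed. Then $\vec f$ has an exact upper bound $h$ with $\{i\mid\cf(h(i))<\kappa\}\in J$.
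\end{fact}

\subsubsection{Preserving a successor}

\begin{fact}\label{fact:cof}
Let $W$ be an inner model, $\sigma$ a cardinal of $W$, and $\mu$ a cardinal with $(\sigma^+)^W=\mu^+$. Then $\cf(\sigma)=\cf(\mu)$ in each of the following cases:
\begin{enumerate}
\item $\sigma$ is regular in $W$ (Shelah \cite[Ch.~VII, 4.9]{ShCA});
\item $\sigma$ is singular in $W$, and either $\square^*_\sigma$ holds in $W$ or $V$ is a $\mu^+$-c.c.\ generic extension of $W$ (Cummings \cite{Cu}).
\end{enumerate}
\end{fact}

\section{Thin cardinals and the tree-like scale}\label{sec:thin}

Throughout this section $\mu$ is singular of uncountable cofinality $\theta$. We first show that a cofinal family with few restrictions keeps possible cofinalities small.

\begin{lemma}\label{lem:few}
Let $X\subseteq\theta$ be unbounded, and let $\la\tau_i\mid i\in X\ra$ be an increasing sequence of regular cardinals in $(\theta,\mu)$. Let $\F$ be $<^*$-cofinal in $\prod_{i\in X}\tau_i$. Let $\S$ be a family of at most $\theta$ subsets of $\theta$ such that $|\F\uhr s|\leq\mu$ for all $s\in\S$. Then there is $i^*<\theta$ such that
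\[
\max\pcf\{\tau_i\mid i\in X\cap s,\ i\geq i^*\}<\mu\qquad\text{for all }s\in\S.
\]
\end{lemma}

\begin{proof}
For $s\in\S$ let $A_s=\{\tau_i\mid i\in X\cap s\}$. Since $|\F\uhr s|<\mu^+$, directedness gives $g_s\in\prod_{i\in X\cap s}\tau_i$ such that for every $f\in\F$,
\[
\{\tau_i\in A_s\mid f(i)\geq g_s(i)\}\in J_{<\mu^+}[A_s].
\]
For $i\in X$ let $g(i)=\sup\{g_s(i)\mid s\in\S,\ i\in s\}$. Then $g(i)<\tau_i$, because $|\S|\leq\theta<\tau_i$. Choose $f\in\F$ and $i^*$ such that $f(i)\geq g(i)$ for all $i\in X\setminus i^*$.

For every $s\in\S$, the set $\{\tau_i\mid i\in X\cap s,\ i\geq i^*\}$ is now included in a member of $J_{<\mu^+}[A_s]$. Its largest possible cofinality is therefore at most $\mu$. Being regular, it is less than $\mu$.
\end{proof}

\begin{proposition}\label{prop:tree}
$\mu$ is thin if and only if some product $\prod_{i<\theta}\tau_i$ with $\sup_i\tau_i=\mu$ carries a tree-like scale.
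\end{proposition}

\begin{proof}
A tree-like scale on $\prod_{i<\theta}\tau_i$ has at most $\tau_j$ restrictions to each $j<\theta$. Apply Lemma \ref{lem:few} with $X=\{i\mid\tau_i>\theta^+\}$ and $\S$ the family of proper initial segments of $\theta$. It shows that a final segment of $\{\tau_i\mid i<\theta\}$ is thin in $\mu$.

Conversely, let $A$ be thin in $\mu$, and let $\lambda$ be the least member of $\pcf(A)$ above $\mu$. A subset of $A$ has $\max\pcf<\mu$ exactly when it is bounded, so $J_{<\lambda}[A]$ is the ideal of bounded subsets of $A$. By Fact \ref{fact:pcf}(3), there is an unbounded $B\subseteq A$ such that $\prod B$ carries a scale of length $\lambda$. Choose by recursion an increasing cofinal sequence $\la\tau_i\mid i<\theta\ra$ in $B$ with
\[
\max\pcf\{\tau_k\mid k<i\}<\tau_i .
\]
Restricting, we get a scale $\la g_\xi\mid\xi<\lambda\ra$ on $\prod_i\tau_i$.

By Lemma \ref{lem:family} there is a pointwise cofinal $\F\subseteq\prod_i\tau_i$ with $\rho_i=|\F\uhr i|<\tau_i$ for all $i$. Choose $f_\xi\in\F$ by recursion, so that $g_\xi<^*f_\xi$ and $f_\zeta<^*f_\xi$ for all $\zeta<\xi$. Fix injections $e_i:\F\uhr i\to\rho_i$, and define, using ordinal arithmetic,
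\[
t_\xi(i)=\rho_i\cdot f_\xi(i)+e_i(f_\xi\uhr i)<\tau_i .
\]
We have $t_\xi\geq f_\xi$ pointwise, and $f_\zeta(i)<f_\xi(i)$ implies $t_\zeta(i)<t_\xi(i)$. So $\la t_\xi\mid\xi<\lambda\ra$ is a scale. If $t_\xi(j)=t_\zeta(j)$, then division by $\rho_j$ gives $f_\xi\uhr j=f_\zeta\uhr j$, and hence $t_\xi\uhr j=t_\zeta\uhr j$.
\end{proof}

\subsection{Intervals}

For a test cardinal $\mu=\aleph_{\delta+\theta}$, the set $R_\theta$ consists of all regular cardinals in $(\aleph_\delta,\mu)$. Indeed, a limit cardinal in this interval has cofinality less than $\theta\leq\aleph_\delta$.

\begin{lemma}\label{lem:interval}
${}$
\begin{enumerate}
\item For a test cardinal $\mu$, $\PCF(\mu)$ holds if and only if $\mu$ is thin.
\item The PCF conjecture for intervals holds if and only if $\PCF(\aleph_{\delta+\theta})$ holds for all uncountable successor cardinals $\theta$ and all $\delta$ with $\aleph_\delta\geq\theta$.
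\end{enumerate}
\end{lemma}

\begin{proof}
1. If $\PCF(\mu)$ holds, then a final segment of $R_\theta$ is thin in $\mu$. Suppose that $\max\pcf(R_j)\geq\mu$ for some $j<\theta$. Then $R_j$ is infinite, and $R_\theta\subseteq\pcf(R_j)$ because there are no holes. Let $B\subseteq R_\theta$ be any cofinal set. By localization, there is $B_0\subseteq B$ of size at most $|R_j|<\theta$ with $\max\pcf(B)\in\pcf(B_0)$. Then $B_0$ is bounded in $\mu$ and $\max\pcf(B_0)>\mu$. So no cofinal subset of $R_\theta$ is thin. Since a final segment of a thin set is thin, $\mu$ is not thin.

2. If $\PCF(\aleph_{\delta+\theta})$ fails, then as above $|\pcf(R_j)|\geq\theta>|R_j|$ for some $j<\theta$. Conversely, let $A$ be an infinite progressive interval. Let $\aleph_\delta=\min(A)$ and $\theta=|A|^+\leq\aleph_\delta$. Then $A=\{\aleph_\delta\}\cup R_j$ for some $j<\theta$. If $\PCF(\aleph_{\delta+\theta})$ holds, then $\pcf(R_j)$ is a bounded subset of $R_\theta$, and so $|\pcf(A)|=|A|$.
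\end{proof}

Theorem \ref{thm:char} follows from Lemma \ref{lem:interval}(1) and Proposition \ref{prop:tree}.

\section{Inner models and the tree-like scale}\label{sec:inner}

A scale of an inner model need not remain cofinal in $V$. We therefore carry over only three properties of it: that it is increasing, that it is closed, and that it has few initial segments. In $V$ we make it cofinal again by passing to its exact upper bound.

The first lemma will be applied inside the inner model.

\begin{lemma}\label{lem:closed}
Let $\sigma$ be an uncountable cardinal, and suppose that one of the following holds:
\begin{enumerate}
\item $\sigma$ is regular, $D=\sigma$ and $\F={}^{\sigma}\sigma$;
\item $\sigma$ is singular, $D$ is a progressive set of regular cardinals cofinal in $\sigma$, and $\F$ is pointwise cofinal in $\prod D$.
\end{enumerate}
Then there is a $<^*$-increasing sequence $\la f_\xi\mid\xi<\sigma^+\ra$ of members of $\F$ which is $\rho$-closed for every regular $\rho<\sigma$.
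\end{lemma}

\begin{proof}
In both cases, any $\sigma$ members of $\F$ have a $<^*$-upper bound in $\F$. In the first case this is by diagonalization. In the second it is by directedness, since every member of $J_{<\sigma^+}[D]$ is bounded in $\sigma$.

Moreover, the pointwise supremum of $\rho<\sigma$ members of $\F$ is $<^*$ some member of $\F$. In the second case this is because the supremum is less than $\tau$ at every $\tau\in D$ above $\rho$.

Now choose $f_\beta$ by recursion, $<^*$-above all earlier functions. If $\beta$ is a limit ordinal with $\cf(\beta)<\sigma$, pick a club $E\subseteq\beta$ of order type $\cf(\beta)$, and require also that $\sup_{\xi\in E}f_\xi<^*f_\beta$.
\end{proof}

The next statement will be applied in $V$.

\begin{proposition}\label{prop:descend}
Let $\mu$ be singular of uncountable cofinality $\theta$, and let $\sigma<\mu^+$ be an ordinal. Let $\vec f=\la f_\xi\mid\xi<\mu^+\ra$ be a $<^*$-increasing sequence of functions from $\theta$ to $\sigma$ which is $\rho$-closed for every regular $\rho\in(\theta,\mu)$. Let $\S$ be a family of at most $\theta$ subsets of $\theta$ such that
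\[
|\{f_\xi\uhr s\mid\xi<\mu^+\}|\leq\mu\qquad\text{for all }s\in\S.
\]
Then there are an unbounded $Y\subseteq\theta$ and an increasing sequence $\la\tau_i\mid i\in Y\ra$ of regular cardinals, cofinal in $(\theta^+,\mu)$, such that
\[
\max\pcf\{\tau_i\mid i\in Y\cap s\}<\mu\qquad\text{for all }s\in\S.
\]
\end{proposition}

\begin{proof}
Fact \ref{fact:eub} applies to every regular $\kappa\in(\theta,\mu)$. Exact upper bounds are unique modulo bounded sets, so there is a single exact upper bound $h$ of $\vec f$ such that
\begin{equation}\label{eq:large}
\{i<\theta\mid\cf(h(i))<\kappa\}\text{ is bounded in $\theta$, for every }\kappa<\mu.
\end{equation}
The constant function $\sigma$ is an upper bound of $\vec f$. After changing $h$ on a bounded set, we may therefore assume that each $h(i)$ is a limit ordinal with $0<h(i)\leq\sigma$. Let $\tau_i=\cf(h(i))$. Since $|\sigma|\leq\mu$ and $\mu$ is singular, $\tau_i<\mu$. By \eqref{eq:large} we can choose an unbounded $X\subseteq\theta$ such that $\la\tau_i\mid i\in X\ra$ is increasing and cofinal in $(\theta^+,\mu)$.

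For $i\in X$ fix an increasing cofinal map $c_i:\tau_i\to h(i)$. Define $p_\xi\in\prod_{i\in X}\tau_i$ by
\[
p_\xi(i)=
\begin{cases}
\min\{\alpha<\tau_i\mid c_i(\alpha)\geq f_\xi(i)\}&\text{if }f_\xi(i)<h(i),\\
0&\text{otherwise.}
\end{cases}
\]
Let $\F=\{p_\xi\mid\xi<\mu^+\}$. Since $p_\xi\uhr s$ is determined by $f_\xi\uhr s$, we have $|\F\uhr s|\leq\mu$ for all $s\in\S$.

To see that $\F$ is $<^*$-cofinal, let $g\in\prod_{i\in X}\tau_i$. Define $g'(i)=c_i(g(i))$ for $i\in X$, and $g'(i)=0$ otherwise. Then $g'<h$, so $g'<^*f_\xi<^*h$ for some $\xi$. For all large $i\in X$ we get
\[
c_i(p_\xi(i))\geq f_\xi(i)>c_i(g(i)),
\]
and hence $p_\xi(i)>g(i)$.

Let $i^*$ be given by Lemma \ref{lem:few}, and put $Y=X\setminus i^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Let $\theta=\cf(\mu)=\cf(\sigma)$ and $\lambda=\mu^+=(\sigma^+)^W$. Note that $\mu\leq\sigma<\lambda$, so $|\sigma|=\mu$.

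Work in $W$. If $\sigma$ is regular, let $D=\sigma$ and $\F={}^\sigma\sigma$. If $\sigma$ is singular, let $D$ be thin in $\sigma$, and let $\F\subseteq\prod D$ be given by Lemma \ref{lem:family} for the nonempty proper initial segments of $D$. In both cases
\begin{equation}\label{eq:few}
|\F\uhr\nu|\leq\sigma\qquad\text{for all }\nu<\sigma.
\end{equation}
In the regular case this holds because $\sigma^{<\sigma}=\sigma$. Let $\la f_\xi\mid\xi<\lambda\ra$ be the sequence in $\F$ given by Lemma \ref{lem:closed}.

Now work in $V$. Choose an increasing sequence $\la\nu_i\mid i<\theta\ra$ in $D$ which is cofinal in $\sigma$, and let $f'_\xi(i)=f_\xi(\nu_i)$. We check that $\vec f'=\la f'_\xi\mid\xi<\lambda\ra$ satisfies the hypotheses of Proposition \ref{prop:descend}, with $\S$ the family of proper initial segments of $\theta$.

The sequence is $<^*$-increasing, because a bounded subset of $\sigma$ contains $\nu_i$ for only boundedly many $i$. For $j<\theta$, the function $f'_\xi\uhr j$ is determined by $f_\xi\uhr\nu_j$. By \eqref{eq:few} there are at most $|\sigma|=\mu$ such restrictions.

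Finally, let $\beta<\lambda$ have cofinality $\rho\in(\theta,\mu)$. Since $\beta<(\sigma^+)^W$, we have $\cf^W(\beta)\leq\sigma$. Equality is impossible, as it would give $\cf(\beta)=\cf(\sigma)=\theta$. So $W$ contains a club $E\subseteq\beta$ with $\sup_{\xi\in E}f_\xi<^*f_\beta$. The set $E$ is still a club in $V$, and $\sup_{\xi\in E}f'_\xi<^*f'_\beta$. Thus $\vec f'$ is $\rho$-closed.

The set $\{\tau_i\mid i\in Y\}$ produced by Proposition \ref{prop:descend} is thin in $\mu$. Proposition \ref{prop:tree} then gives the tree-like scale.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inacc}]
By Lemma \ref{lem:interval}, $\mu$ is not thin. The cardinal $\mu^+$ is regular in $W$. If it is not inaccessible there, then by GCH it is $(\sigma^+)^W$ for some $\sigma$. In $W$, either $\sigma$ is regular with $2^{<\sigma}=\sigma$, or $\sigma$ is a singular strong limit and hence thin. By Theorem \ref{thm:transfer}, we must have $\cf(\sigma)\neq\cf(\mu)$.

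Fact \ref{fact:cof}(1) now shows that $\sigma$ is singular in $W$. Under either of the additional assumptions, Fact \ref{fact:cof}(2) rules out this case too.
\end{proof}

\section{Absoluteness of the conjecture}\label{sec:abs}

Theorem \ref{thm:transfer} shows that the conjecture passes upward from an inner model. We now show that counterexamples do as well. An increasing sequence of length $\mu^+$ is not by itself enough for this when $V$ has many new subsets of the index set, so we again use a closed sequence.

\begin{lemma}\label{lem:persist}
Let $\mu=\aleph_{\delta+\theta}$ be a test cardinal, let $W$ be an inner model with the same cardinals $\leq\mu^+$, and let $j<\theta$. If $\max\pcf(R_j)>\mu$ holds in $W$, then it holds in $V$.
\end{lemma}

\begin{proof}
Let $A=R_j$, $\lambda=\mu^+$ and $\kappa=\aleph_{\delta+1}=\min(A)$. These have the same meaning in both models.

In $W$, the ideal $J=J_{<\lambda}[A]$ is proper and contains the finite sets, and $\prod A$ is $\lambda$-directed modulo $J$. The pointwise supremum of $\kappa^{++}$ members of $\prod A$ is less than $a$ at all but finitely many $a\in A$. So, as in Lemma \ref{lem:closed}, $W$ has a $<_J$-increasing, $\kappa^{++}$-closed sequence $\vec f=\la f_\xi\mid\xi<\lambda\ra$ in $\prod A$.

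In $V$, let $J'$ be the ideal generated by $J$, which is proper. Suppose that $\beta<\lambda$ has cofinality $\kappa^{++}$. Then $\cf^W(\beta)$ belongs to $R_\theta$, so it is a successor cardinal of $V$, and therefore it equals $\kappa^{++}$. Thus $\vec f$ is $<_{J'}$-increasing and $\kappa^{++}$-closed in $V$. By Fact \ref{fact:eub} it has an exact upper bound $h$. After a change on a set in $J'$, we may assume that $h(a)\leq a$ and $\cf(h(a))\geq\kappa$ for all $a\in A$. Then $\tau_a=\cf(h(a))$ belongs to $A$. Fix increasing cofinal maps $c_a:\tau_a\to h(a)$.

Suppose that $\max\pcf(A)<\mu$ in $V$. By Lemma \ref{lem:family} with $\S=\{A\}$, there is a pointwise cofinal $\mathcal G\subseteq\prod A$ of size less than $\mu$. For $g\in\mathcal G$ let $\hat g(a)=c_a(g(\tau_a))$. Each $\hat g$ is below $h$, so a single $\xi<\lambda$ satisfies $\hat g<_{J'}f_\xi$ for all $g\in\mathcal G$.

On the other hand, $|A|<\min(A)$, so some $g\in\mathcal G$ satisfies $c_a(g(\tau_a))>f_\xi(a)$ for every $a$ with $f_\xi(a)<h(a)$. For this $g$ we have $f_\xi<_{J'}\hat g$, contradicting the properness of $J'$.
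\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abs}]
The cardinal $\mu=\aleph_{\delta+\theta}$ is a test cardinal of $W$ with the same parameters. If $\PCF(\mu)$ holds in $W$, then $\mu$ is thin in $W$ by Lemma \ref{lem:interval}. Theorem \ref{thm:transfer} with $\sigma=\mu$ shows that $\mu$ is thin in $V$, so $\PCF(\mu)$ holds in $V$. If $\PCF(\mu)$ fails in $W$, it fails in $V$ by Lemma \ref{lem:persist}.

Models with the same cardinals have the same pairs $(\delta,\theta)$ in Lemma \ref{lem:interval}(2). This gives the last assertion.
\end{proof}

\subsection{Back to $\aleph_\omega$}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
1. By Shelah's bound $\aleph_{\omega_4}$ we may assume that $\theta$ is $\omega_2$ or $\omega_3$. Let $\mu=\aleph_\theta$.

We use Shelah's theorem that $\aleph_\eta^{\aleph_0}<\aleph_{(|\eta|^{\aleph_0})^+}$ for $\eta$ of countable cofinality \cite[Ch.~XIII]{ShPF}. In $W$, every such $\eta<\theta$ satisfies $|\eta|^{\aleph_0}=2^{\aleph_0}$. Hence $W$ satisfies $\nu^{\aleph_0}<\mu$ for all $\nu<\mu$.

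In $W$, apply Lemma \ref{lem:closed} to the full product $\prod_{i<\theta}\aleph_{\omega+i+1}$. This gives a $<^*$-increasing sequence $\vec f=\la f_\xi\mid\xi<\mu^+\ra$ which is $\rho$-closed for every regular $\rho<\mu$. It has the same properties in $V$, since every limit ordinal below $\mu^+$ has $W$-cofinality less than $\mu$.

Let $\S=([\theta]^{\aleph_0})^W$. Then $|\S|=\theta$. Each $s\in\S$ is bounded in $\theta$, so $\vec f$ has fewer than $\mu$ restrictions to $s$. Moreover, every countable subset of $\theta$ in $V$ is included in a member of $\S$. This follows for $\omega_k$ by induction on $k$: a countable subset of $\omega_{k+1}$ is included in some $\beta<\omega_{k+1}$, and $W$ has an injection of $\beta$ into $\omega_k$.

Proposition \ref{prop:descend} therefore gives a progressive set $B$ of regular cardinals, cofinal in $\mu$, all of whose countable subsets have $\max\pcf<\mu$. Suppose that $\Lambda\geq\mu$. Since there are no holes, $B\subseteq\pcf\{\aleph_n\mid 0<n<\omega\}$. By localization, a countable subset of $B$ has $\max\pcf(B)>\mu$ among its possible cofinalities. This is a contradiction.

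\medskip\noindent
2. We may assume that $\gamma\geq1$. Let $\mu=\aleph_{\omega_1}$ and $\theta=\omega_1$, both computed in $V$, and let $\delta$ be such that $\aleph_\delta^W=\aleph_\gamma$. Then $\mu=\aleph^W_{\delta+\theta}$ is a test cardinal of $W$, and $(\mu^+)^W=\mu^+$.

In $W$, for $\omega\leq j<\theta$, Fact \ref{fact:pcf}(4) shows that $\pcf(R_j)$ is an interval of size less than $|R_j|^{+4}$. As $\theta$ is a limit cardinal of $W$, this size is less than $\theta$, and so $\max\pcf(R_j)<\mu$. Thus $\mu$ is thin in $W$. By Theorem \ref{thm:transfer} it is thin in $V$. Hence $\PCF(\aleph_{\omega_1})$ holds, and $\Lambda<\aleph_{\omega_1}$.
\end{proof}

\section{Open questions}\label{sec:open}

The results above leave the following problems.

\begin{enumerate}
\item Does ZFC prove that some product of $\omega_1$ regular cardinals cofinal in $\aleph_{\omega_1}$ carries a tree-like scale? By Theorem \ref{thm:char}, this is equivalent to $\PCF(\aleph_{\omega_1})$ being provable.

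\item Is it consistent that some singular cardinal of uncountable cofinality, possibly a fixed point of the $\aleph$ function, is not thin? The proof of Theorem \ref{thm:inacc} applies to such a cardinal as well.

\item Theorem \ref{thm:abs} requires $\aleph_{\omega_1+1}$ to be preserved. Is $\PCF(\aleph_{\omega_1})$ absolute between models which only have the same cardinals below $\aleph_{\omega_1}$?

\item Is the single inequality $\max\pcf\{\aleph_n\mid 0<n<\omega\}<\aleph_{\omega_1}$ absolute between models with the same cardinals? By Theorem \ref{thm:abs}, the inner model in a counterexample would already violate the conjecture at a larger countable interval.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AM} U.~Abraham and M.~Magidor, \emph{Cardinal arithmetic}, in: Handbook of Set Theory, Springer, 2010, 1149--1227.

\bibitem{AB} D.~Adolf and O.~Ben-Neria, \emph{Approachable free subsets and fine structure derived scales}, arXiv:2101.12245.

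\bibitem{Cu} J.~Cummings, \emph{Collapsing successors of singulars}, Proc.\ Amer.\ Math.\ Soc.\ 125 (1997), 2703--2709.

\bibitem{Gi} M.~Gitik, \emph{Short extenders forcings II}, preprint.

\bibitem{GM} M.~Gitik and M.~Magidor, \emph{The singular cardinal hypothesis revisited}, in: Set Theory of the Continuum, MSRI Publications 26, 1992, 243--279.

\bibitem{GSS} M.~Gitik, R.~Schindler and S.~Shelah, \emph{Pcf theory and Woodin cardinals}, in: Logic Colloquium '02, Lecture Notes in Logic 27, 2006; arXiv:math/0211433.

\bibitem{Pe} L.~Pereira, \emph{The PCF conjecture and large cardinals}, J.\ Symbolic Logic 73 (2008), 674--688.

\bibitem{ShPF} S.~Shelah, \emph{Proper Forcing}, Lecture Notes in Mathematics 940, Springer, 1982.

\bibitem{ShCA} S.~Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides 29, Oxford University Press, 1994.

\bibitem{Sh589} S.~Shelah, \emph{Applications of PCF theory}, J.\ Symbolic Logic 65 (2000), 1624--1674; arXiv:math/9804155.

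\bibitem{ShFree} S.~Shelah, \emph{PCF and infinite free subsets in an algebra}, Arch.\ Math.\ Logic 41 (2002), 321--359.

\end{thebibliography}

\end{document}
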